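\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{slem}{Lemma}[subsection]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[subsection]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bp}{\boldsymbol{\pi}_{2n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Vt}{\widetilde{V}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
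\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A Short Proof of the Asymptotics of Even Degree Orthogonal Laurent Polynomials with Varying Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\bp$ be the monic orthogonal Laurent polynomial of degree $2n$ for the weight $\exp(-\mathscr{N}V)$ on $\R$, where $V$ is regular, real analytic off the origin, and grows faster than logarithmically at $0$ and $\infty$. McLaughlin, Vartanian and Zhou found the asymptotics, as $n\to\infty$ with $\mathscr{N}/n\to1$, of $\bp$ and its Cauchy transform throughout the plane, and of the norming constant, with explicit terms of order $1/n$. A short, self-contained proof is given. The plane is covered by overlapping open sets, each carrying an explicit matrix. The quotients of the row formed by $\bp$ and its Cauchy transform by these matrices agree on overlaps to relative order $n^{-2}$, and one use of the Cauchy--Pompeiu formula shows that each of them is $(1,0)+\cO(n^{-2})$. No lenses are opened and no integral equation is solved.
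\end{abstract}

\section{Introduction and Background}

The strong Hamburger moment problem prescribes the moments $c_k$ of a positive measure on $\R$ for all integers $k$, negative ones included. The part played by orthogonal polynomials in the classical problem is then taken by orthogonal Laurent polynomials (OLPs); see the survey \cite{JN}. This paper concerns the varying weight
\[
w=\me^{-\mathscr{N}V}=\me^{-n\Vt},\qquad \Vt:=z_oV,\qquad z_o:=\mathscr{N}/n,
\]
where the external field $V\colon\R\setminus\{0\}\to\R$ is subject to
\begin{gather}
V\text{ is real analytic},\tag{V1}\\
V(x)/\ln(1+x^{2})\to+\infty\quad\text{as }|x|\to\infty,\tag{V2}\\
V(x)/\ln(1+x^{-2})\to+\infty\quad\text{as }x\to0.\tag{V3}
\end{gather}
The monic OLP of even degree is the Laurent polynomial $\bp(z)=z^n+\dots+\mathrm{const}\cdot z^{-n}$ with
\begin{equation}\label{orth}
\int_\R\bp(s)\,s^k\,w(s)\,\md s=0,\qquad -n\leqslant k\leqslant n-1 .
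\end{equation}
Its norming constant is $\xi^{(2n)}_n:=\|\bp\|^{-1}$, the norm being that of $L^2(w)$, and $\phi_{2n}:=\xi^{(2n)}_n\bp$. Put $c_k:=\int s^kw\,\md s$ and $H^{(m)}_k:=\det(c_{m+i+j})_{i,j=0}^{k-1}$. Then $H^{(-2n)}_{2n}$ and $H^{(-2n)}_{2n+1}$ are the Gram determinants of $z^{-n},\dots,z^{n-1}$ and of $z^{-n},\dots,z^{n}$, so their ratio is $(\xi^{(2n)}_n)^2$.

The large-$n$ behaviour of these quantities is the main result of McLaughlin, Vartanian and Zhou \cite[Theorems 2.3.1 and 2.3.2]{MVZ}. Their proof applies the Deift--Zhou steepest-descent method \cite{DZ} to a matrix Riemann--Hilbert problem (RHP) of Fokas--Its--Kitaev type \cite{FIK}. They also observe that $z^n\bp$ is an ordinary orthogonal polynomial for the weight $x^{-2n}w$. The shortest route previously available appears to be to use this observation and to repeat the analysis of Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ} for a field that is singular at the origin; Alves \cite{Al} has recently treated a one-interval problem of this kind in that way. On either route one opens lenses, builds parametrices in sectors, estimates a residual RHP on a contour with self-intersections, and iterates to find the term of order $1/n$.

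The equilibrium measure, the theta functions and the Airy functions occur in the statement, so they occur here too. The rest of the scheme is replaced as follows.
\begin{enumerate}
\item[(1)] Only the row formed by $\bp$ and its Cauchy transform is used. It is given explicitly, so no solvability theory is needed.
\item[(2)] Each interval of the support is covered by two overlapping rectangles, each carrying an Airy matrix with the original jump. There are no lenses, and $\R$ is the only contour.
\item[(3)] The term of order $1/n$ is put into the approximations at the outset, by subtracting principal parts.
\item[(4)] The local quotients are averaged with a partition of unity. The average $r$ satisfies $|\bar\partial r|\leqslant Cn^{-2}|r|$, up to an exponentially small jump. Since $1/|z|$ is locally integrable in the plane, this forces $r=(1,0)+\cO(n^{-2})$.
\end{enumerate}

Several ingredients come from earlier work. The theta-function and Airy matrices are those of \cite{DIZ,DKMVZ,MVZ}. Airy approximations that reach along an oscillatory interval were used by Wang and Wong \cite{WW}; see also \cite{BI}. Principal parts are used to compute corrections in \cite{KMVV}. Partitions of unity are the classical tool for Cousin problems \cite[Chapter 1]{Ho}, and cut-offs combined with $\bar\partial$ estimates appear in \cite{MM} for non-analytic weights and in \cite{HW} for planar ones. Bounding the exact solution a priori, instead of solving for it, is the idea of an estimate of Aptekarev presented in \cite{Ku}, and of \cite{Pi}. The quadratic equation of Lemma~\ref{eq} is that of \cite{DKM}, derived by a standard variation (see, e.g., \cite{MR}), and Lemma~\ref{stab} is of the type proved in \cite{KM}. What is offered here is the arrangement (1)--(4), which makes the error analysis about a page long. No result of these papers is assumed. Beyond basic complex analysis, the proof uses the existence theorem for equilibrium measures, classical theorems on compact Riemann surfaces, and the expansion of the Airy function; each is stated where it is needed.

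Section~2 fixes notation and states the theorems. Section~3 treats the equilibrium measure, Section~4 the explicit matrices, and Section~5 the error estimate and the proofs of the theorems. The Appendix shows that a restriction made on the Cauchy transform near the origin cannot be dropped.

\section{The Hyperelliptic Surface, the Scalar Problem, and Summary of Results}

\begin{center}\textsc{Notational Conventions}\end{center}
\begin{enumerate}
\item[(1)] $\sigma_2=\left(\begin{smallmatrix}0&-\mi\\ \mi&0\end{smallmatrix}\right)$, $\sigma_3=\diag(1,-1)$, $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\sigma_-=\sigma_+^{\mathrm T}$, and $\be=(1,0)$.
\item[(2)] Subscripts $\pm$ denote boundary values from the half-planes $\C_\pm$. Logarithms and powers are principal unless stated otherwise.
\item[(3)] $\cC[f](z):=\frac1{2\pi\mi}\int_\R\frac{f(s)}{s-z}\,\md s$.
\item[(4)] The positive constants $C,\kappa$, and those implied by $\cO$, do not depend on $n$, $z_o$ or $z$. The label $e$ (`even') of \cite{MVZ} is omitted.
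\end{enumerate}

\subsection{The Riemann Surface}

Let $N\geqslant0$ and $b_0<a_1<b_1<\dots<b_N<a_{N+1}$. The \emph{bands} are the intervals $[b_{j-1},a_j]$, their union is $J$, and the \emph{gaps} are $(a_j,b_j)$, $1\leqslant j\leqslant N$. The letter $c$ always denotes an end-point of a band. Put $R(z):=\prod_c(z-c)$, and let $R^{1/2}\sim z^{N+1}$ be holomorphic off $J$. The surface $y^2=R(z)$ has genus $N$, and its first sheet is $\overline\C\setminus J$.

Let $\omega=p(z)\,\md z/R^{1/2}$ be the vector of holomorphic differentials normalised by $2\int_{a_k}^{b_k}\omega=e_k$, where $e_1,\dots,e_N$ is the standard basis of $\Z^N$. The entries of $p$ are real polynomials of degree less than $N$. The period matrix $\tau$, given by $\tau e_k=2\sum_{l>k}\int_{b_{l-1}}^{a_l}\omega_+$, is pure imaginary. By Riemann's bilinear relations it is symmetric and $-\mi\tau$ is positive definite. The function
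\[
\theta(x):=\sum_{k\in\Z^N}\me^{2\pi\mi(k,x)+\pi\mi(k,\tau k)}
\]
is even and $\Z^N$-periodic, and $\theta(x+\tau e_j)=\me^{-2\pi\mi x_j-\pi\mi\tau_{jj}}\theta(x)$. For $N=0$, read $\theta\equiv1$.

For $z\notin(-\infty,a_{N+1})$ set $u(z):=\int_{a_{N+1}}^z\omega$, and put $u_\infty:=u(\infty)\in\R^N$. Directly from the definitions, $u_+=u_-$ on $(-\infty,b_0)$, and
\begin{equation}\label{ujump}
u_++u_-=-\sum_{k\geqslant j}e_k\ \text{ on }[b_{j-1},a_j],\qquad u_+-u_-=-\tau e_j\ \text{ on }[a_j,b_j].
\end{equation}
Finally, let
\[
\gamma(z):=\prod_{j=1}^{N+1}\Bigl(\frac{z-b_{j-1}}{z-a_j}\Bigr)^{1/4},\qquad z\notin J .
\]
On the bands $\gamma_+=-\mi\gamma_-$. In the $j$th gap $\gamma$ runs from $+\infty$ to $0$, so it equals $1$ at some point $z_j$, which is unique because $\gamma^4=1$ is an equation of degree $N$. Put $d:=\sum_{j}\int_{a_j}^{z_j}\omega\in\R^N$.

\begin{slem}\label{theta}
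The function $\theta$ is positive on $\R^N$. On the first sheet and its boundary, $\theta(u+d)$ has no zeros, and $\theta(u-d)$ has only the simple zeros $z_1,\dots,z_N$.
\end{slem}

\begin{proof}
With $B=-\mi\tau$, Poisson summation gives $\theta(x)=(\det B)^{-1/2}\sum_k\me^{-\pi(x+k,B^{-1}(x+k))}>0$ for real $x$.

Two classical facts are now used \cite[Chapters III and VI]{FK}. First (Riemann), there is a vector $\mathcal K$ such that, whenever $\theta(u-x)$ does not vanish identically on the surface, its zero divisor $D$ has degree $N$ and $u(D)\equiv x-\mathcal K$ modulo periods. Second (Abel, Riemann--Roch), an effective divisor of degree $N$ on which no non-zero holomorphic differential vanishes is determined by its image under $u$.

For real $x$, the function $\theta(u-x)$ is positive at $a_{N+1}$. For $j\leqslant N$, the vector $y=u_+(a_j)$ satisfies $2y=-\tau e_j-\sum_{k\geqslant j}e_k$ by \eqref{ujump}. Hence $\theta(y)=\theta(-y)=\theta(y+\tau e_j)=-\theta(y)$. So the zero divisor of $\theta(u)$ is $a_1+\dots+a_N$, and that of $\theta(u-d)$ has image $d+\sum u(a_j)\equiv\sum u(z_j)$. A non-zero polynomial of degree less than $N$ cannot vanish at all the $z_j$, so this divisor is $z_1+\dots+z_N$, on the first sheet. Changing sheets turns $\theta(u-d)$ into $\theta(u+d)$.
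\end{proof}

\subsection{The Scalar Problem and the Equilibrium Measure}

All that is needed from orthogonality is the following.

\begin{slem}\label{cauchy}
$\cC[\bp w](z)=z^{n}\,\cC[s^{-n}\bp w](z)=z^{-n}\,\cC[s^{n}\bp w](z)$.
\end{slem}

\begin{proof}
As functions of $s$, the quotients $((z/s)^{\pm n}-1)/(s-z)$ lie in the span of $s^{-n},\dots,s^{n-1}$. Apply \eqref{orth}.
\end{proof}

Put $W(x):=\frac12\Vt(x)+\ln|x|$. The \emph{equilibrium measure} $\mu$ is the probability measure on $\R$ that minimises
\[
\mathrm E[\mu]:=-\iint\ln|s-t|\,\md\mu(s)\,\md\mu(t)+\int W\,\md\mu .
\]
Lemma~\ref{eq} will show that its support is a set $J\not\ni0$ of the kind just considered, that
\begin{equation}\label{dens}
\md\mu=\psi\,\md x,\qquad\psi=\tfrac1{2\pi\mi}R^{1/2}_+h\quad\text{on }J,
\end{equation}
with $h$ analytic near $\R\setminus\{0\}$, and that for some real constant $\ell$
\begin{equation}\label{EL}
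\varphi(x):=\Vt(x)+2\ln|x|+\ell-4\int\ln|x-s|\,\md\mu(s)\quad
\begin{cases}=0,&x\in J,\\ \geqslant0,&x\in\R\setminus\{0\}.\end{cases}
\end{equation}
These are the variational conditions of \cite[Theorem 2.3.1]{MVZ}. The field is \emph{regular} if $h$ has no zeros on $J$ and $\varphi>0$ off $J$. Set
\[
g(z):=2\int\ln(z-s)\,\md\mu(s)-\ln z,\qquad\Omega_j:=4\pi\mu([b_j,\infty)),\qquad\mho_c:=4\pi\mu([c,\infty)),
\]
so that $g$ is the function $g^e+Q_e$ of \cite{MVZ}. The object to be approximated is the row
\begin{equation}\label{T}
T(z)=(T_1,T_2):=\bigl(\bp(z)\,\me^{-ng(z)},\ \cC[\bp w](z)\,\me^{n(g(z)-\ell)}\bigr).
\end{equation}

\subsection{Summary of Results}

\emph{The outer matrix.} With $v:=\frac n{2\pi}(\Omega_1,\dots,\Omega_N)$, let
\begin{gather*}
\fm_1(x):=\frac{\theta(u_\infty+d)}{\theta(u_\infty-v+d)}\,\frac{\theta(x-v+d)}{\theta(x+d)},\qquad
\fm_2(x):=\frac{\theta(u_\infty+d)}{\theta(u_\infty+v+d)}\,\frac{\theta(x-v-d)}{\theta(x-d)},\\
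M:=\begin{pmatrix}\frac{\gamma+\gamma^{-1}}2\,\fm_1(u)&-\frac{\gamma-\gamma^{-1}}{2\mi}\,\fm_1(-u)\\[3pt]
\frac{\gamma-\gamma^{-1}}{2\mi}\,\fm_2(u)&\frac{\gamma+\gamma^{-1}}2\,\fm_2(-u)\end{pmatrix}.
\end{gather*}
Near $J$ put $\Phi:=\Vt+\ell-2g$, and $L:=\I\pm\me^{n\Phi}\sigma_-$ in $\C_\pm$. On the bands, $\me^{n\Phi_\pm(x)}=\exp(\mp4\pi\mi n\int_x^{a_{N+1}}\psi)$.

\medskip\noindent\emph{The regions.} Let $0<2\varepsilon<\delta$. For a band $[b,a]$ with mid-point $x_0$, let
\[
U_b:=(b-\delta,x_0+\delta)+\mi(-\delta,\delta),\qquad U_a:=(x_0-\delta,a+\delta)+\mi(-\delta,\delta).
\]
These rectangles and $U_\infty:=\{\dist(z,J)>\varepsilon\}$ cover $\C$. Put also
\[
\mathcal D_\varepsilon:=\{\varepsilon\leqslant|z|\leqslant1/\varepsilon\}\cup\{|\Im z|\geqslant\varepsilon|z|\}.
\]

\noindent\emph{The Airy matrices.} For $\zeta\in\C_\pm$ let $f^\pm(\zeta):=\pm\me^{\pm\pi\mi/3}\Ai(\me^{\mp2\pi\mi/3}\zeta)$, and
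\[
A:=\begin{pmatrix}\Ai&f^\pm\\ \Ai'&(f^\pm)'\end{pmatrix},\qquad
B:=\sqrt\pi\begin{pmatrix}1&-1\\-\mi&-\mi\end{pmatrix}\zeta^{\sigma_3/4},\qquad
K:=BA\,\me^{\frac23\zeta^{3/2}\sigma_3}.
\]
Let $\fs_c=1$ at right end-points and $\fs_c=-1$ at left ones, and $\Sigma_c:=\diag(1,\fs_c)$. In $U_c$ put
\[
\xi_c:=2\int_c^zR^{1/2}h\,\md s,\qquad\zeta_c:=\bigl(\tfrac34n\xi_c\bigr)^{2/3},\qquad D_c:=\me^{\pm\frac\mi2n\mho_c\sigma_3}\Sigma_c\ \text{ in }\C_\pm,
\]
with the branch of $\zeta_c$ that is holomorphic and real on $\R$ (Lemma~\ref{conf}). With $s_1=\frac5{72}$ and $t_1=-\frac7{72}$, define
\begin{equation}\label{Pc}
\begin{gathered}
P_c:=MD_cK(\zeta_c)D_c^{-1},\qquad\sR_c:=\xi_c^{-1}MD_cK_1D_c^{-1}M^{-1},\\
K_1:=\begin{pmatrix}-(s_1+t_1)&\mi(s_1-t_1)\\ \mi(s_1-t_1)&s_1+t_1\end{pmatrix}.
\end{gathered}
\end{equation}

\noindent\emph{The correction.} As $z\to c$ in $\C_+$, expand in $\eta:=(z-c)^{1/2}$:
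\begin{gather*}
\xi_c=\eta^3(\alpha_0+\alpha_1\eta^2+\cdots),\qquad\rho:=\eta\gamma^{2\fs_c}=\rho_0+\rho_1\eta^2+\cdots,\\
F:=\Sigma_c\bigl(\fm_1(u),\fm_2(u)\bigr)^{\mathrm T}=F_0+F_1\eta+F_2\eta^2+\cdots.
\end{gather*}
The coefficients depend on $c$. Let $\langle x,y\rangle$ be the symmetric bilinear map on $\C^2$ with $\langle x\rangle:=\langle x,x\rangle=\left(\begin{smallmatrix}-x_1x_2&\mi x_1^2\\ \mi x_2^2&x_1x_2\end{smallmatrix}\right)$, and set
\begin{gather}
\mathscr A_c:=\fs_c\me^{\mi n\mho_c}s_1\rho_0\langle F_0\rangle,\label{Ac}\\
\mathscr B_c:=\fs_c\me^{\mi n\mho_c}\Bigl(s_1\langle F_0,\,\rho_1F_0+2\rho_0F_2+2\sigma_3F_1\rangle-\frac{t_1}{\rho_0}\langle\rho_0F_1+\sigma_3F_0\rangle\Bigr),\label{Bc}\\
\sR(z):=\sum_c\Bigl(\frac{\mathscr A_c}{\alpha_0(z-c)^2}+\frac{\alpha_0\mathscr B_c-\alpha_1\mathscr A_c}{\alpha_0^2(z-c)}\Bigr).\label{R}
\end{gather}

\begin{thm}\label{main}
Let $V$ satisfy {\rm(V1)--(V3)} and be regular. There are a neighbourhood $\mathcal Z$ of $1$ and a number $\delta>0$ such that, for every small $\varepsilon>0$, the following hold as $n\to\infty$, uniformly in $z_o\in\mathcal Z$ and in $z$, boundary values on $\R$ included.
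\begin{enumerate}
\item[\rm(1)] For $z\in U_\infty$,
\[
T=\Bigl(\be+\frac1n\,\be\sR+\cO(n^{-2})\Bigr)M .
\]
For $T_1$ this holds on all of $U_\infty$, and for $T_2$ on $U_\infty\cap\mathcal D_\varepsilon$. If $|V'|\leqslant\me^{CV}$ near $0$ and $\infty$, as is the case for Laurent polynomials $V$, it holds for $T_2$ on all of $U_\infty$ as well.
\item[\rm(2)] For $z\in U_c$ with $\Re z\in J$ and $|z-c|\geqslant\varepsilon$,
\[
T=\Bigl(\be+\frac1n\,\be\sR+\cO(n^{-2})\Bigr)ML .
\]
\item[\rm(3)] For $z\in U_c$,
\[
T=\Bigl(\be+\frac1n\,\be(\sR-\sR_c)+\cO(n^{-2})\Bigr)P_c .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{norm}
Under the same hypotheses, uniformly in $z_o\in\mathcal Z$,
\[
(\xi^{(2n)}_n)^2=\frac{H^{(-2n)}_{2n}}{H^{(-2n)}_{2n+1}}=\frac{\me^{-n\ell}}\pi\,\Xi\Bigl(1+\frac1n\,\Xi\,\mathfrak Q_{12}+\cO(n^{-2})\Bigr),
\]
where $|J|$ is the length of $J$ and
\[
\Xi:=\frac2{|J|\,\fm_1(-u_\infty)},\qquad\mathfrak Q:=2\mi\sum_c\frac{\alpha_0\mathscr B_c-\alpha_1\mathscr A_c}{\alpha_0^2}.
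\]
Multiplying the square root of this expansion by that of $\bp$ gives the expansion of $\phi_{2n}$.
\end{thm}

\begin{rem}
These are Theorems 2.3.1 and 2.3.2 of \cite{MVZ}, with the one-band case $N=0$ included. Item (1) contains cases (1) and (2) there, item (2) contains cases (3) and (4), and item (3) contains cases (5)--(12); in the sectors next to a band, $P_c$ is written there as $(P_cL^{-1})L$. The matrices $M$, $\sR$, $\sR_c$ are $m^\infty$, $\sR^e_\infty$, $\sR^\infty_c$. The constants there are the Taylor coefficients
\[
\fm_k(u)=\varkappa_k\bigl(1+\mi\aleph^1_{3-2k}\,\eta+\daleth^1_{3-2k}\,\eta^2+\cdots\bigr),\qquad\rho=(Q_0+Q_1\eta^2+\cdots)^{\fs_c},\qquad\widehat\alpha_i=\alpha_i .
\]
Substituting them in \eqref{Ac} and \eqref{Bc} gives the entries in \cite[(2.24)--(2.27)]{MVZ}.\hfill$\blacksquare$
\end{rem}

\begin{rem}
Three points in the statement of \cite{MVZ} have been made precise. First, regularity is required of the limiting field $V$. This is what makes $N$ and the radii of the discs there independent of $n$, and it implies regularity of $\Vt$ (Lemma~\ref{stab}). Second, at a left end-point $\zeta_c$ interchanges the two half-planes, whereas the Airy formulae printed there label the sectors as if it preserved them; \eqref{Pc} has the corrected labels. Third, the error estimate \cite[Lemma 5.3]{MVZ} is stated on compact sets off its contour. The sets $\mathcal D_\varepsilon$ contain these. They omit only tangential approach to $0$ and $\infty$, and at $0$ the assertion for $T_2$ would otherwise be false (see the Appendix).\hfill$\blacksquare$
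\end{rem}

\section{The Equilibrium Measure and the Transformed Problem}

The weight $\me^{-W/2}$ is continuous on $\R$, positive except at $0$, and $o(1/|x|)$ at infinity. For such a weight, \cite[Theorem I.1.3]{ST} gives a unique minimiser $\mu$. It has finite energy and compact support $J\not\ni0$, and there is a constant $\ell$ such that $\varphi\leqslant0$ on $J$ and $\varphi\geqslant0$ outside a set of capacity zero. Put $S(z):=\int(z-s)^{-1}\md\mu(s)$.

\begin{lem}\label{eq}
The set $J$ is a finite union of intervals. The function $h:=(W'-2S)/R^{1/2}$ is holomorphic near $\R\setminus\{0\}$, and \eqref{dens} and \eqref{EL} hold.
\end{lem}

\begin{proof}
Let $\chi$ be real, smooth and Lipschitz. Push $\mu$ forward by $s\mapsto s+t\chi(s)$ and differentiate the energy at $t=0$. Minimality gives
\[
\iint\frac{\chi(s)-\chi(s')}{s-s'}\,\md\mu(s)\,\md\mu(s')=\int W'\chi\,\md\mu .
\]
Taking the real and imaginary parts of $(z-s)^{-1}$ for $\chi$ yields $S(z)^2=\int W'(s)(z-s)^{-1}\md\mu(s)$. Equivalently,
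\begin{equation}\label{q}
(W'-2S)^2=q,\qquad q(z):=W'(z)^2-4\int\frac{W'(z)-W'(s)}{z-s}\,\md\mu(s).
\end{equation}
The function $q$ is holomorphic near $\R\setminus\{0\}$ and real on it. Thus $S$ is bounded near $J$, and Stieltjes inversion gives $\md\mu=\psi\,\md x$ with $2\pi\psi=\sqrt{\max(-q,0)}$. So $J$ is the closure of $\{q<0\}$. Being compact in $\R\setminus\{0\}$, it is a finite union of intervals, and $q$ vanishes at their end-points. As $\psi$ is bounded, $\varphi$ is continuous, which gives \eqref{EL}.

On $J$ one has $(W'-2S)_\pm=\pm2\pi\mi\psi$ and $R^{1/2}_+=-R^{1/2}_-$. This gives \eqref{dens} and shows that $h$ has no jump. At the end-points $h^2=q/R$ is bounded, so $h$ is holomorphic there too.
\end{proof}

Since $2S/R^{1/2}=2z^{-N-2}+\cdots$ is holomorphic off $J$, Cauchy's formula gives
\begin{equation}\label{h}
h(z)=\frac1{2\pi\mi}\oint\frac{W'(s)\,\md s}{R^{1/2}(s)(s-z)},\qquad\int_J\frac{2W'(s)s^k}{R_+^{1/2}(s)}\,\md s=-4\pi\mi\,\delta_{k,N+1}\quad(0\leqslant k\leqslant N+1),
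\end{equation}
where the contour is the positively oriented boundary of a neighbourhood of $J\cup\{z\}$. Together with $\varphi(a_j)=\varphi(b_j)$, these are the formula for $h$ and the moment conditions of \cite{MVZ}.

\begin{lem}\label{stab}
Let $V$ be regular. For $z_o$ in a compact neighbourhood $\mathcal Z$ of $1$, the field $\Vt$ is regular with the same $N$, and the end-points, $\ell$, and $h$ (uniformly near $J$) are continuous in $z_o$. For each $\varepsilon>0$,
\begin{equation}\label{tail}
\varphi(x)\geqslant\kappa\ \text{ if }\dist(x,J)\geqslant\varepsilon,\qquad\int_\R(1+|x|^{-1})\,\me^{-\varphi(x)}\,\md x\leqslant C .
\end{equation}
\end{lem}

\begin{proof}
Let $z_o\in[\frac12,2]$. The function $\varpi:=W-\ln(1+x^2)$ is bounded below and tends to $+\infty$ at $0$ and $\infty$, uniformly in $z_o$. Since $|x-s|^2\leqslant(1+x^2)(1+s^2)$,
\[
k(x,s):=-\ln|x-s|+\tfrac12W(x)+\tfrac12W(s)\geqslant\tfrac12\varpi(x)+\tfrac12\varpi(s).
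\]
By \eqref{EL}, $\int k(x,s)\,\md\mu(s)$ is constant on $J$, so it equals $\mathrm E[\mu]$. This is bounded above, by comparison with a fixed measure. Hence all the supports lie in one compact set $X\subset\R\setminus\{0\}$.

On $X$ the field $W$ varies uniformly continuously with $z_o$. By lower semicontinuity of the energy and uniqueness of the minimiser, $\mu$ is weakly continuous in $z_o$. By \eqref{q}, $q$ is continuous in $z_o$, uniformly on a complex neighbourhood of $X$. So $\psi$, $\ell$ and $\varphi$ are continuous in $z_o$, locally uniformly in $x$. Also $\varphi\geqslant2\varpi-C$, which gives the integral bound in \eqref{tail}.

For $z_o=1$, choose a closed neighbourhood $X'$ of $J$ in $\R$, with one interval per band, in which $q=h^2R$ vanishes only at the end-points. These zeros are simple. For $z_o$ near $1$, one still has $\varphi>0$ outside the interior of $X'$, so $J\subset X'$. Moreover $q$ still has exactly $2N+2$ zeros in $X'$, all simple and continuous in $z_o$. Thus $J$ has $N+1$ bands and $h\ne0$ on $X'$. On $X'\setminus J$ the derivative $\varphi'=2R^{1/2}h$ does not vanish, so $\varphi>0$ there. Continuity of $h$ follows from \eqref{h}, and the first bound in \eqref{tail} from compactness.
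\end{proof}

From now on $z_o\in\mathcal Z$, and $\delta$ is so small that each $\overline{U_c}$ lies in the domain of $h$, contains neither $0$ nor another end-point, and is disjoint from the rectangles of the other bands. One has $\Phi'=2R^{1/2}h$ and $\Phi_\pm(c)=\mp\mi\mho_c\pm2\pi\mi\mathbf 1_{c<0}$. Therefore
\begin{equation}\label{Phi}
\me^{n\Phi/2}=\iota_c\,\me^{\frac n2(\xi_c\mp\mi\mho_c)}\quad\text{in }U_c\cap\C_\pm,
\end{equation}
where the sign $\iota_c=(-1)^{n\mathbf 1_{c<0}}$ is the same in both half-planes. By \eqref{T} and the Sokhotski--Plemelj formula, the row
\begin{equation}\label{const}
T\me^{-\frac n2\Phi\sigma_3}=\me^{-n\ell/2}\bigl(\bp\me^{-n\Vt/2},\ \cC[\bp w]\,\me^{n\Vt/2}\bigr)
\end{equation}
is continuous up to $\R$ from each side in $U_c$, and has there the constant jump $\I+\sigma_+$. (A function $Y$ has jump $G$ if $Y_+=Y_-G$.)

\section{The Outer Matrix and the Airy Matrices}

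\begin{lem}\label{outer}
The matrix $M$ is holomorphic in $\overline\C\setminus[b_0,a_{N+1}]$, with $M(\infty)=\I$ and $\det M=1$. Its jump is $\mi\sigma_2$ on the bands and $\me^{-\mi n\Omega_j\sigma_3}$ on the $j$th gap. Moreover, $|M(z)|\leqslant C+C\sum_c|z-c|^{-1/4}$.
\end{lem}

\begin{proof}
By Lemma~\ref{theta}, the only zeros of the denominators are those of $\theta(u-d)$, and they are cancelled by zeros of $\gamma-\gamma^{-1}$. The normalising factors are positive, because $u_\infty$, $v$ and $d$ are real. Now $M$ depends on $n$ only through $z_o$ and the point $v$ of the compact torus $\R^N/\Z^N$, and it is continuous in both. This gives the bound.

The $\fm_k$ are $\Z^N$-periodic, and
\begin{equation}\label{mper}
\fm_k(x+\tau e_j)=\me^{\mi n\Omega_j}\fm_k(x).
\end{equation}
With \eqref{ujump} and $\gamma_+=-\mi\gamma_-$ this gives the jumps. Next, $\fm_1(u_\infty)=\fm_2(-u_\infty)=1$ gives $M(\infty)=\I$. Finally, $\det M$ has no jumps and is $\cO(|z-c|^{-1/2})$ at each $c$, so it equals $1$ by Liouville's theorem.
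\end{proof}

\begin{lem}\label{airy}
The matrix $A$ has jump $\I+\sigma_+$ on $\R$, and $\det K=1$. With $\lambda=\frac43\zeta^{3/2}$, the expansion $\I+K_1/\lambda+\cO(\lambda^{-2})$ holds as $\zeta\to\infty$
\begin{enumerate}
\item[\rm(a)] for $K$, in any sector $|\arg\zeta|\leqslant\pi-\kappa$;
\item[\rm(b)] for $K(\I\mp\me^{\lambda}\sigma_-)$, in the sector $2\pi/5\leqslant\pm\arg\zeta\leqslant\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The facts used are the connection formula $f^+-f^-=\Ai$ and, for $|\arg\zeta|\leqslant\pi-\kappa$,
\[
\Ai(\zeta)=\frac{\me^{-\lambda/2}}{2\sqrt\pi\,\zeta^{1/4}}\Bigl(1-\frac{2s_1}\lambda+\cO(\lambda^{-2})\Bigr),\qquad
\Ai'(\zeta)=-\frac{\zeta^{1/4}\me^{-\lambda/2}}{2\sqrt\pi}\Bigl(1-\frac{2t_1}\lambda+\cO(\lambda^{-2})\Bigr);
\]
see \cite[\S9.2, \S9.7]{DLMF}. The first gives the jump. Applying the others at $\zeta$ and at $\me^{\mp2\pi\mi/3}\zeta$ gives
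\[
2\sqrt\pi\,\zeta^{\sigma_3/4}A\,\me^{\lambda\sigma_3/2}=\begin{pmatrix}1-2s_1/\lambda&\mi(1+2s_1/\lambda)\\-1+2t_1/\lambda&\mi(1+2t_1/\lambda)\end{pmatrix}+\cO(\lambda^{-2}),
\]
which is (a). The second column has this expansion throughout $\overline{\C_\pm}$. In (b), $\Ai$ is replaced in the first column by $\Ai\mp f^\pm=\me^{\mp\pi\mi/3}\Ai(\me^{\mp4\pi\mi/3}\zeta)$, which has the same expansion in the stated sector. As $\det A$ is a Wronskian, $\det K$ is constant in each half-plane, and so equals $1$.
\end{proof}

\begin{lem}\label{conf}
If $\delta$ is small, $\widehat\zeta_c:=n^{-2/3}\zeta_c$ is holomorphic near $\overline{U_c}$, and $\frac43\zeta_c^{3/2}=n\xi_c$ off $J$. The sign of $\Im\widehat\zeta_c$ is that of $\fs_c\Im z$, and $\widehat\zeta_c\in(-\infty,0]$ exactly on $J$. If $\Re z\in J$ and $z\ne c$, then $|\arg\widehat\zeta_c|\geqslant2\pi/5$.
\end{lem}

\begin{proof}
Near $c$, $\xi_c$ is $(\fs_c(z-c))^{3/2}$ times a holomorphic function. That function is positive at $c$, because $h(c)\ne0$ and $\xi_c=\varphi>0$ on $\R\setminus J$ near $c$. This defines $\widehat\zeta_c$ near $c$, with $\fs_c\widehat\zeta_c'(c)>0$. On the band it equals $-|3\pi\int_c^x\psi|^{2/3}$. Since $\psi$ is analytic and positive inside the band, this formula continues $\widehat\zeta_c$ analytically along the band, short of the other end-point, with $\fs_c\widehat\zeta_c'>0$. So $\widehat\zeta_c$ extends to a thin rectangle. The remaining assertions follow from $\widehat\zeta_c(x+\mi y)=\widehat\zeta_c(x)+\mi y\widehat\zeta_c'(x)+\cO(y^2)$ and the identity theorem.
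\end{proof}

\begin{lem}\label{local}
\begin{enumerate}
\item[\rm(i)] $TP_c^{-1}$ is holomorphic near $\overline{U_c}$.
\item[\rm(ii)] $\sR-\sR_c$ is holomorphic in $U_c$ and is $\cO(1)$ there, and $\sR=\cO(1/(1+|z|))$ at distance at least $\varepsilon$ from the end-points.
\item[\rm(iii)] $P_c=(\I+\frac1n\sR_c+\cO(n^{-2}))M$ on $U_c\cap U_\infty$.
\item[\rm(iv)] $P_c=(\I+\frac1n\sR_c+\cO(n^{-2}))ML$ for $z\in U_c$ with $\Re z\in J$ and $|z-c|\geqslant\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{outer}, $MD_c$ has no jump in $U_c\setminus J$, and has jump $\fs_c\mi\sigma_2$ on the band.

(i) On the negative axis $\mi\sigma_2B_+=B_-$. So by Lemma~\ref{conf}, $E_c:=MD_cB(\zeta_c)$ has no jump. It is $\cO(|z-c|^{-1/2})$, hence holomorphic, and its determinant is a non-zero constant. By \eqref{Phi},
\[
P_c\,\me^{-\frac n2\Phi\sigma_3}=\iota_cE_cA(\zeta_c)\Sigma_c .
\]
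The right-hand side has jump $\I+\sigma_+$ on the whole real segment: when $\fs_c=-1$, the interchange of the half-planes inverts the jump of $A$, and $\Sigma_c$ inverts it again. This is the jump of \eqref{const}, so $TP_c^{-1}$ is continuous across $\R$, hence holomorphic.

(iii), (iv) On these sets $M^{\pm1}$ and $D_c^{\pm1}$ are bounded, and $|\xi_c|\geqslant\kappa$. By Lemma~\ref{conf}, $\zeta_c$ lies in a sector of type (a) in case (iii), and of type (b) in case (iv). Apply Lemma~\ref{airy} with $\lambda=n\xi_c$. In case (iv), note that \eqref{Phi} gives $D_c(\I\pm\fs_c\me^{n\xi_c}\sigma_-)D_c^{-1}=L$ in $\C_\pm$.

(ii) On the band $\xi_c$ changes sign, and $\sigma_2K_1\sigma_2=-K_1$. So $\sR_c$ has no jump, and is meromorphic in $U_c$ with at most a double pole at $c$. It is $\cO(1)$ on $\partial U_c$. By Cauchy's formula and the maximum principle, it suffices to show that its principal part is the term of \eqref{R} belonging to $c$.

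For a column $y$ put $[y]:=-yy^{\mathrm T}\sigma_2$, and let $\Lambda:=\diag(1,-\mi)$. Then $[\Lambda x]=\langle x\rangle$, and $X[y]X^{-1}=[Xy]$ whenever $\det X=1$. With $y^\pm:=(1,\mp\mi\fs_c)^{\mathrm T}$,
\[
\Sigma_cK_1\Sigma_c=\fs_c\bigl(s_1[y^+]-t_1[y^-]\bigr).
\]
In $\C_+$ take $X=M\me^{\frac\mi2n\mho_c\sigma_3}$. The difference $u-u_+(c)$ is odd in $\eta$. By \eqref{ujump} and \eqref{mper}, $\fm_k(-u)$ is therefore $\me^{\mi n\mho_c}$ times the value of $\fm_k(u)$ at $-\eta$. If $F^{\rm ev}$ and $F^{\rm od}$ are the even and odd parts of $F$, the definition of $M$ now reads
\[
Xy^+=\me^{\frac\mi2n\mho_c}\gamma^{\fs_c}\Lambda\Bigl(F^{\rm ev}+\frac\eta\rho\sigma_3F^{\rm od}\Bigr),\qquad
Xy^-=\me^{\frac\mi2n\mho_c}\gamma^{\fs_c}\Lambda\Bigl(F^{\rm od}+\frac\eta\rho\sigma_3F^{\rm ev}\Bigr).
\]
Consequently
\begin{align*}
\eta\,\xi_c\sR_c&=\fs_c\me^{\mi n\mho_c}\rho\Bigl(s_1\Bigl\langle F_0+\eta^2\Bigl(F_2+\frac{\sigma_3F_1}{\rho_0}\Bigr)\Bigr\rangle-t_1\eta^2\Bigl\langle F_1+\frac{\sigma_3F_0}{\rho_0}\Bigr\rangle\Bigr)+\cO(\eta^4)\\
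&=\mathscr A_c+\mathscr B_c\eta^2+\cO(\eta^4).
\end{align*}
Division by $\eta\,\xi_c=\eta^4(\alpha_0+\alpha_1\eta^2+\cdots)$ finishes the proof.
\end{proof}

\section{Asymptotic Solution of the Problem for $T$}

For large $n$, define invertible matrices and rows on the sets of the cover by
\[
\widehat P_\infty:=\Bigl(\I+\frac\sR n\Bigr)M,\qquad\widehat P_c:=\Bigl(\I+\frac{\sR-\sR_c}n\Bigr)P_c,\qquad r_\alpha:=T\widehat P_\alpha^{-1}\ \text{ on }U_\alpha ,
\]
where $\alpha$ is an end-point or $\infty$. Put $U:=\bigcup_cU_c$, and take $\varepsilon$ so small that $U\subset\{\varepsilon\leqslant|z|\leqslant1/\varepsilon\}$.

\begin{prop}\label{glue}
On $U_\alpha\cap\mathcal D_\varepsilon$ one has $r_\alpha=\be+\cO\bigl(n^{-2}/(1+|z|)\bigr)$. If $|V'|\leqslant\me^{CV}$ near $0$ and $\infty$, then $r_\infty=\be+\cO(n^{-2})$ on all of $U_\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: averaging.} By Lemma~\ref{local}, on any overlap $U_\alpha\cap U_\beta$ both $\widehat P_\alpha$ and $\widehat P_\beta$ have the form $(\I+\frac1n\sR+\cO(n^{-2}))X$ with the same $X$. Namely, $X=M$ if one index is $\infty$, and $X=ML$ otherwise. Hence $r_\beta=r_\alpha(\I+\cO(n^{-2}))$ there.

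Take a smooth partition of unity $\{\chi_\alpha\}$ subordinate to the cover, with gradients bounded uniformly in $z_o$, and with $\chi_\infty=0$ where $\dist(z,J)\leqslant3\varepsilon/2$. Put
\[
r:=\sum_\alpha\chi_\alpha r_\alpha,\qquad\mathsf m:=\sup_{U\setminus\R}|r| .
\]
Then $r_\alpha=r(\I+\cO(n^{-2}))$ on $U_\alpha$, and $\mathsf m<\infty$ by Lemma~\ref{local}(i). Off $\R$ every $r_\alpha$ is holomorphic, so
\begin{equation}\label{dbar}
\mathcal E:=\bar\partial r=\sum_\alpha(r_\alpha-r)\,\bar\partial\chi_\alpha\qquad\text{satisfies}\qquad|\mathcal E|\leqslant C\mathsf m\,n^{-2}\,\mathbf 1_U .
\end{equation}

\emph{Step 2: the jump.} Only $r_\infty$ has a jump. By Lemma~\ref{outer}, $Z:=\widehat P_\infty\me^{n(g+\ln z)\sigma_3}$ is holomorphic and invertible throughout $U_\infty$, the origin included. By Lemma~\ref{cauchy},
\begin{equation}\label{rinf}
r_\infty=\bigl(z^n\bp,\ \me^{-n\ell}\,\cC[s^{-n}\bp w]\bigr)Z^{-1}.
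\end{equation}
Since $g_++g_--\Vt-\ell=-\varphi$, it follows that
\[
\nu:=r_+-r_-=\chi_\infty\,\me^{-n\varphi}\,\bigl(0,(T_1)_-\bigr)\,(\widehat P_\infty)_+^{-1}.
\]
In $U_\infty\cup\{\infty\}$, $|T_1|$ is locally the modulus of a holomorphic function. On $\partial U_\infty\subset U$ it is at most $C\mathsf m$. By the maximum principle, $|T_1|\leqslant C\mathsf m$ in $U_\infty$. The entries of $(T_1)_-$ and $(\widehat P_\infty)_+^{-1}$ continue analytically across $\R\cap U_\infty$ up to unimodular factors, so Cauchy's estimate applies to them, and
\[
|\nu|\leqslant C\mathsf m\,\me^{-n\varphi},\qquad|\nu'|\leqslant C\mathsf m\,n(1+|\varphi'|)\,\me^{-n\varphi}.
\]
On $\supp\nu$ one has $\varphi\geqslant\kappa$. It follows that
\begin{equation}\label{Cnu}
|\cC[\nu](z)|\leqslant\frac{C\mathsf m\,n\,\me^{-\kappa n}}{1+|z|},\qquad z\in\mathcal D_\varepsilon .
\end{equation}
Indeed, if $|\Im z|\geqslant\varepsilon|z|$, then $|s-z|\geqslant\varepsilon\max(|s|,|z|)$ for real $s$, and \eqref{tail} applies. For the other $z\in\mathcal D_\varepsilon$, the point $x=\Re z$ satisfies $\varepsilon/2\leqslant|x|\leqslant1/\varepsilon$, and one uses
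\begin{equation}\label{PV}
2\pi|\cC[\nu](z)|\leqslant\frac4\varepsilon\|\nu\|_{L^1}+\pi|\nu(x)|+\frac\varepsilon2\sup_{|s-x|\leqslant\varepsilon/4}|\nu'(s)| .
\end{equation}
If $|V'|\leqslant\me^{CV}$ near $0$ and $\infty$, then $(1+|\varphi'|)\me^{-C'\varphi}$ is bounded for some $C'$. In that case \eqref{PV} gives $|\cC[\nu]|\leqslant C\mathsf m\,n\,\me^{-\kappa n}$ for every $z$.

\emph{Step 3: the Cauchy--Pompeiu formula.} With $\md A$ denoting area measure,
\begin{equation}\label{CP}
r(z)=\be+\frac1\pi\iint_U\frac{\mathcal E(s)}{z-s}\,\md A(s)+\cC[\nu](z),\qquad z\notin\R .
\end{equation}
To see this, recall that for $f\in L^1(\R)$ the function $\cC[f]$ is locally integrable in $\C$, with distributional derivative $\bar\partial\,\cC[f]=\frac\mi2f\,\md x$. By \eqref{rinf}, both sides of \eqref{CP} have the derivative $\mathcal E\,\md A+\frac\mi2\nu\,\md x$ in the whole plane. Their difference is therefore entire. Near infinity, Lemma~\ref{cauchy} gives
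\begin{equation}\label{Tinf}
T_1=1+\cO_n(1/z),\qquad T_2=\me^{-n\ell}\bigl(1+\cO_n(1/z)\bigr)\,\cC[s^n\bp w],
\end{equation}
where $\cO_n$ may depend on $n$. So for large $z$ the difference is bounded by a constant multiple of $1/|z|+\int|z-s|^{-1}\md\sigma(s)$, with $\sigma$ a finite measure. The area mean of this bound over $\varrho<|z|<2\varrho$ tends to $0$ as $\varrho\to\infty$. Hence the difference vanishes.

\emph{Step 4: conclusion.} One has $\iint_U|z-s|^{-1}\md A(s)\leqslant C/(1+|z|)$. So \eqref{dbar}, \eqref{Cnu} and \eqref{CP} give
\[
|r(z)-\be|\leqslant\frac{C\mathsf m\,n^{-2}}{1+|z|},\qquad z\in\mathcal D_\varepsilon .
\]
Since $U\subset\mathcal D_\varepsilon$, this implies $\mathsf m\leqslant1+C\mathsf m\,n^{-2}$, so $\mathsf m\leqslant2$ for large $n$. Finally, $r_\alpha=r(\I+\cO(n^{-2}))$ in $U$, and $r_\infty=r$ outside $U$. The second assertion follows in the same way from the last sentence of Step 2.
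\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $T=r_\alpha\widehat P_\alpha$, Proposition~\ref{glue} and Lemma~\ref{local}(ii) give item (3), and item (1) wherever it is asserted for $T_2$. Item (2) follows from item (3) and Lemma~\ref{local}(iv).

It remains to treat $T_1$ on all of $U_\infty$. The difference
\[
T_1-(\widehat P_\infty)_{11}=\me^{-n(g+\ln z)}\,(z^n\bp-Z_{11})
\]
obeys the maximum principle in $U_\infty\cup\{\infty\}$. It is $\cO(n^{-2})$ on the boundary, hence everywhere. As $M$ is bounded in $U_\infty$ and $\det M=1$, the first column of $M$ is bounded away from zero. So the error has the form stated in item (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
Let $z\to\infty$ along the positive imaginary axis. By \eqref{Tinf} and \eqref{orth}, $zT_2\to-\me^{-n\ell}\|\bp\|^2/(2\pi\mi)$. On the other hand,
\[
zM_{12}\to\frac\mi4|J|\,\fm_1(-u_\infty)=\frac\mi{2\Xi},\qquad z\sR\to\frac{\mathfrak Q}{2\mi}.
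\]
So $T=r_\infty\widehat P_\infty$ and Proposition~\ref{glue} give
\[
\me^{-n\ell}\|\bp\|^2=\pi\Bigl(\frac1\Xi-\frac{\mathfrak Q_{12}}n+\cO(n^{-2})\Bigr).
\]
By Lemma~\ref{theta}, $\Xi$ lies between two positive constants, and by Lemma~\ref{local}(ii), $\mathfrak Q$ is bounded. Take reciprocals.
\end{proof}

\section*{Appendix: The Cauchy Transform for Small $z$}

The following example is not used above. It shows that, under (V1)--(V3) and regularity alone, $T_2$ can be unbounded near $0$ for every $n$. The right-hand side in Theorem~\ref{main}(1) is bounded there, so the restriction to $\mathcal D_\varepsilon$ cannot simply be removed.

Let $y(x)=x-1/x$ and $V_0=y^2$. Since $|x-s|\,|x+1/s|=|x|\,|y(x)-y(s)|$, half the pull-back under $y$ of the semicircle law on $[-\sqrt2,\sqrt2]$ satisfies \eqref{EL} for $V_0$, with strict inequality off the support. These conditions characterise the equilibrium measure \cite[Theorem I.3.3]{ST}, so $V_0$ is regular. Put
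\[
V(x):=V_0(x)+\sum_{k\geqslant k_0}2^{-k}\arctan\frac{x-1/k}{\epsilon_k},\qquad\epsilon_k:=\exp(-\me^{k^3}).
\]
The sum is real analytic off $0$. For large $k_0$ it is uniformly small on $\R$ and on a complex neighbourhood of any given compact subset of $\R\setminus\{0\}$. The proof of Lemma~\ref{stab} then shows that $V$ is regular.

Fix $n$ and $\mathscr N$, and let $f=s^{-n}\bp w$. For $|t|<k^{-3}$,
\[
f(1/k+t)=f_k(t)\exp\bigl(-\mathscr N2^{-k}\arctan(t/\epsilon_k)\bigr),
\]
where $f_k'$ is bounded independently of $k$, and $|f_k(0)|\geqslant\me^{-Ck^2}$ for large $k$. Therefore
\[
\Re\int_\R\frac{f(s)\,\md s}{s-1/k-\mi\epsilon_k}=-2f_k(0)\int_0^{k^{-3}}\frac{t\,\sinh\bigl(\mathscr N2^{-k}\arctan(t/\epsilon_k)\bigr)}{t^2+\epsilon_k^2}\,\md t+\cO_n(k^3).
\]
The last integral is at least $2^{-k-2}\ln(k^{-3}/\epsilon_k)$, so the left-hand side is unbounded as $k\to\infty$. By Lemma~\ref{cauchy}, $|T_2|$ is comparable to $|\cC[f]|$ near $0$.

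\end{document}
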